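\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\W}{\mathbb{W}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}

\begin{document}

\title{A short proof of the integral test for a Brownian path with limited local time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\centerline{\textbf{Abstract.}}

\medskip\noindent
Condition a linear Brownian motion on keeping its local time at zero below a
positive nondecreasing function $f$ until time $t$. Benjamini and Berestycki
proved that these conditional laws are tight, and that their limit points as
$t\to\infty$ are transient when $\int^\infty f(s)s^{-3/2}ds<\infty$. We deduce
both statements from one elementary bound on the density of the conditional law
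with respect to Wiener measure. The same bound shows that the limit points are
recurrent whenever the integral diverges.

\section{Introduction}

Let $\cC$ be the space of continuous real functions on $[0,\infty)$, with the
topology of locally uniform convergence. Write $X$ for the coordinate process,
$\W$ for Wiener measure, and $L$ for the local time of $X$ at zero. Throughout,
$f:[0,\infty)\to(0,\infty)$ is nondecreasing, and
$$
\cK_t=\{L_s\le f(s)\text{ for all }s\le t\},\qquad
\W_t=\W(\,\cdot\mid\cK_t).
$$
The conditioning makes sense because $\W(\cK_t)\ge\W(L_t\le f(0))>0$. A law on
$\cC$ is \emph{transient} if under it $|X_s|\to\infty$ almost surely. It is
\emph{recurrent} if almost surely $\limsup_{s\to\infty}X_s=+\infty$ and
$\liminf_{s\to\infty}X_s=-\infty$.

The purpose of this note is to give a short proof of the main theorem of
\cite{BB}.

\begin{theorem}[Benjamini and Berestycki]\label{T:main}
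The family $(\W_t)_{t\ge0}$ is tight. If moreover
\begin{equation}\label{test}
\int_1^\infty\frac{f(s)}{s^{3/2}}\,ds<\infty,
\end{equation}
then every weak subsequential limit of $\W_t$ as $t\to\infty$ is transient.
\end{theorem}

In \cite{BB} it is also assumed that $s^{-1/2}f(s)$ is nonincreasing. We do not
need this. The method also gives the converse, which is Conjecture~1 of
\cite{BB}.

\begin{theorem}\label{T:rec}
If the integral in \eqref{test} is infinite, then every weak subsequential limit
of $\W_t$ as $t\to\infty$ is recurrent.
\end{theorem}

\paragraph{Discussion and relation to previous works.}
The proof in \cite{BB} uses excursion theory and $h$-transforms to compare the
conditioned path with a Bessel process and with a reflected Brownian motion. It
then estimates returns to zero under a relaxed constraint by coupling, transfers
the estimate to $\cK_t$, and passes from the absence of zeros to transience
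through a Bessel limit. We keep its plan of summing an estimate over dyadic
intervals, but none of these steps is needed. The effect of the constraint after
a given time is described by one function $h$ of one variable, and all we need to
know is that $h(x)$ increases while $h(x)/x$ decreases. The function $h$ then
cancels from the conditional probability and is never estimated.

Kolb and Savov \cite{KS} analyse the inverse local time through a differential
equation for the probability of the constraint. They obtain more than we do:
convergence of $\W_t$, a description of the limit, and the repulsion envelope.
They also prove Theorem~\ref{T:rec}, under regularity assumptions and the
restriction $f(s)=o(\sqrt s\,(\log s)^{-4/5-\varepsilon})$. Barker \cite{Ba}
extends their approach to other Markov processes. We know of no earlier proof of
Theorem~\ref{T:rec} for all $f$, or for the case $f(s)\sim\sqrt s$ singled out in
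\cite{BB}.

By L\'evy's identity, $\cK_t$ is the event that a Brownian motion stays below a
moving boundary. In that setting \eqref{test} is the classical test for the
survival probability to be of order $t^{-1/2}$, due to Uchiyama, G\"artner and
Novikov; see \cite{AK} for the history. We use no result from this literature,
but two of its ideas appear below. The closest argument to ours is that of
Pemantle and Peres \cite[Section 3]{PP} for random walks. They combine dyadic
blocks, Harris's correlation inequality and a cutting and pasting of
trajectories, and arrive at the same series $\sum_n f(3\cdot2^n)2^{-n/2}$. The
use of Wald's identity in Section~\ref{S:rec} follows Novikov \cite{No}. What we
add is the density bound of Lemma~\ref{L:density}, and the observation that
tightness, transience and recurrence can all be read from it.

\paragraph{Organization of the paper.}
Section~\ref{S:prelim} recalls three textbook facts. Section~\ref{S:proof} proves
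the density bound and Theorem~\ref{T:main}. Section~\ref{S:rec}, which is not
needed for Theorem~\ref{T:main}, proves Theorem~\ref{T:rec}.

\section{Preliminaries}\label{S:prelim}

We write $(\cF_s)$ for the usual Brownian filtration and $\E$ for expectation
under $\W$. Background for this section is in \cite[Chapters III and VI]{RY}.

\paragraph{L\'evy's identity.}
Under $\W$, the process $B=L-|X|$ is an $(\cF_s)$-Brownian motion, and
$L_s=\max_{u\le s}B_u$. Since $f$ is nondecreasing, it follows that
\begin{equation}\label{levy}
\cK_t=\{B_s\le f(s)\text{ for all }s\le t\}.
\end{equation}

\paragraph{Hitting times.}
For $x>0$, the time $T_x$ at which $B$ first reaches $x$ satisfies
\begin{equation}\label{hit}
\W(T_x\in dr)=\frac{x\,e^{-x^2/2r}}{\sqrt{2\pi r^3}}\,dr .
\end{equation}

\paragraph{Staying positive.}
If $Y$ is a Brownian motion started at $y\ge0$ and $u\ge a>0$, then
\begin{equation}\label{pos}
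\E\Big[1+\frac{Y_u}{\sqrt a}\,;\ Y\ge0\text{ on }[0,u]\Big]\le\frac{2y}{\sqrt a}.
\end{equation}
Indeed, the event has probability $\W(|B_u|\le y)\le y/\sqrt u$ by the reflection
principle, and the expectation of $Y_u$ on it equals $y$ by optional stopping.

\section{Proof of the main result}\label{S:proof}

\subsection{A density estimate}

Let $c=\W(B_s\le-1\text{ for all }s\in[1,3])$, a positive absolute constant.

\begin{lemma}\label{L:density}
For all $a>0$, $t\ge3a$ and $V\in\cF_{3a}$,
\begin{equation}\label{density}
\W_t(V)\le\frac1{c\,\W(\cK_a)}\,
\E\Big[1+\frac{|X_{3a}|}{\sqrt a}\,;\ V\cap\cK_{3a}\Big].
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{levy} and the Markov property of $B$,
\begin{equation}\label{markov}
\W(\cK_t\mid\cF_{3a})=\mathbf 1_{\cK_{3a}}\,h(-B_{3a}),
\end{equation}
where $h$ is the nondecreasing function
$$
h(x)=\W\big(B_u\le x+f(3a+u)\text{ for }0\le u\le t-3a\big),\qquad x\in\mathbb R.
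$$

\emph{Upper bound.} For $x>0$, the condition defining $h(x)$ cannot fail before
$T_x$. By the strong Markov property, $h(x)=\E[G(T_x)]$, where
$$
G(r)=\W\big(B_v\le f(3a+r+v)\text{ for }0\le v\le t-3a-r\big)
$$
(equal to $1$ if $r>t-3a$) does not depend on $x$. Hence, by \eqref{hit},
$h(x)/x$ is nonincreasing on $(0,\infty)$. The two monotonicity properties give
$h(x)\le h(\sqrt a)\max(1,x/\sqrt a)$ for every real $x$. As $-B\le|X|$, we get
from \eqref{markov} that
\begin{equation}\label{upper}
\W(V\cap\cK_t)\le h(\sqrt a)\,
\E\Big[1+\frac{|X_{3a}|}{\sqrt a}\,;\ V\cap\cK_{3a}\Big].
\end{equation}

\emph{Lower bound.} Let $D=\{B\le-\sqrt a\text{ on }[a,3a]\}$, so that $\W(D)=c$
by scaling. The variable $B_a$, the bridge $(B_s-\frac sa B_a)_{s\le a}$ and the
increments $(B_{a+u}-B_a)_{u\ge0}$ are independent. So $\cK_a$ and $D$ are
conditionally independent given $B_a$, and both conditional probabilities are
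nonincreasing functions of $B_a$. Two nonincreasing functions of one random
variable have nonnegative covariance, whence $\W(\cK_a\cap D)\ge c\,\W(\cK_a)$.
On $\cK_a\cap D$, the event $\cK_{3a}$ holds and $-B_{3a}\ge\sqrt a$. Thus
\eqref{markov} gives
\begin{equation}\label{lower}
\W(\cK_t)\ge c\,\W(\cK_a)\,h(\sqrt a).
\end{equation}
Since $h(\sqrt a)\ge\W(T_{\sqrt a}>t)>0$, we may divide \eqref{upper} by
\eqref{lower}.
\end{proof}

\subsection{Proof of Theorem \ref{T:main}}

\emph{Tightness.} Fix $a>0$ and consider the laws of $(X_s)_{s\le3a}$. By
Lemma~\ref{L:density} when $t\ge3a$, and by $\W_t\le\W/\W(\cK_{3a})$ when $t<3a$,
the laws under all the $\W_t$ are dominated by the single finite measure
$$
\frac{1+|X_{3a}|/\sqrt a}{c\,\W(\cK_{3a})}\,d\W .
$$
A finite Borel measure on the Polish space $C([0,3a])$ is tight, so these laws
form a tight family. This holds for every $a$, which is tightness in $\cC$.

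\medskip\noindent
\emph{Transience.} Fix $A>0$. For $a>0$, consider the open subset of $\cC$
$$
V_a=\{|X_s|<A\text{ for some }s\in[a,2a]\}.
$$
Let $\sigma=\inf\{s\ge a:|X_s|\le A\}$, and let $Y$ be the Brownian motion
$$
Y=f(3a)-B=|X|+f(3a)-L .
$$
On $V_a\cap\cK_{3a}$, the event
$H=\cK_a\cap\{\sigma\le2a,\ 0\le Y_\sigma\le A+f(3a)\}$ occurs, and $Y\ge|X|$
throughout $[0,3a]$. Note that $H\in\cF_\sigma$, and that $3a-\sigma\ge a$ on
$H$. The strong Markov property at $\sigma$ and \eqref{pos} therefore give
\begin{align*}
\E\Big[1+\frac{|X_{3a}|}{\sqrt a}\,;\ V_a\cap\cK_{3a}\Big]
&\le\E\Big[1+\frac{Y_{3a}}{\sqrt a}\,;\ H,\ Y\ge0\text{ on }[\sigma,3a]\Big]\\
&\le\W(\cK_a)\,\frac{2(A+f(3a))}{\sqrt a}.
\end{align*}
When this is inserted in \eqref{density}, the factor $\W(\cK_a)$ cancels:
\begin{equation}\label{visit}
\W_t(V_a)\le\frac2c\cdot\frac{A+f(3a)}{\sqrt a}\qquad(t\ge3a).
\end{equation}

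Let $\P$ be a weak subsequential limit of $\W_t$ as $t\to\infty$. As $V_a$ is
open, $\P(V_a)$ obeys the same bound, by the portmanteau theorem. Since $f$ is
nondecreasing, $f(3a)/\sqrt a\le5\int_{3a}^{6a}f(s)s^{-3/2}ds$, so \eqref{test}
implies $\sum_{n\ge0}\P(V_{2^n})<\infty$. By the Borel--Cantelli lemma,
$\liminf_{s\to\infty}|X_s|\ge A$, $\P$-almost surely. Letting $A\to\infty$ along
the integers completes the proof. \qed

\section{Recurrence when the integral diverges}\label{S:rec}

\begin{proof}[Proof of Theorem \ref{T:rec}]
Let $\P$ be a weak subsequential limit which is not recurrent. We show that
\eqref{test} holds. Like each $\W_t$, the law $\P$ is invariant under
$X\mapsto-X$. So there is $A>0$ such that $\delta=\P(\inf_sX_s>-A)>0$.

Let $a\ge A^2$ and $Y=A+X$. On the open set $U_a=\{Y>0\text{ on }[0,3a]\}$ we
have $|X_{3a}|\le\sqrt a+Y_{3a}$, and so
$1+|X_{3a}|/\sqrt a\le2(1+Y_{3a}/\sqrt a)$. The portmanteau theorem,
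Lemma~\ref{L:density} and \eqref{pos} yield
$$
\delta\le\P(U_a)\le\frac{4A}{c\,\W(\cK_a)\sqrt a}.
$$
With $M=4A/(c\delta)$, this reads $\W(\cK_a)\le M/\sqrt a$. The same bound is
trivial for $a<A^2$, because $M\ge A$.

Now work under $\W$, with the stopping time $T=\inf\{s:B_s>f(s)\}$. We have
$\W(T>a)\le\W(\cK_a)\le M/\sqrt a$ for all $a>0$. Hence $T$ is finite and
$\E[B_{T\wedge a}^2]=\E[T\wedge a]\le2M\sqrt a$. Also $B_T\ge f(T)$, since $B$ is
continuous and $f$ is nondecreasing. By Wald's identity $\E[B_{T\wedge a}]=0$ and
the Cauchy--Schwarz inequality,
\begin{align*}
\E[f(T);T\le a]&\le\E[B_T;T\le a]=-\E[B_{T\wedge a};T>a]\\
&\le\big(2M\sqrt a\cdot M/\sqrt a\big)^{1/2}=\sqrt2\,M .
\end{align*}
Thus $\E[f(T)]<\infty$. Finally, $B_T\ge f(0)$ forces $T\ge T_{f(0)}$, so
$\E[f(T_{f(0)})]<\infty$. By \eqref{hit}, this is \eqref{test}.
\end{proof}

\end{document}
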